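# Finding $p$-means on compact manifolds without regularization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arnaudon and Miclo introduced a Brownian motion that jumps toward independent samples of a probability measure $\nu$. They proved that it finds the $p$-means of $\nu$ when the state space is a circle and $\nu$ has a Hölder density, and conjectured the same on compact Riemannian manifolds. We prove this conjecture with no assumption on $\nu$. We also show that the sampling rate need only grow like a power of $\ln t$, instead of a power of $t$, and we identify the critical cooling constant and the decay exponent of the error probability. On the circle, the condition on the sampling rate is optimal. The proof rests on a perturbation bound for invariant measures in which the spectral gap does not appear.

## 1. Introduction

This paper establishes the convergence of the algorithm of [1] on every compact connected Riemannian manifold, for every probability measure and every $p\in[1,\infty)$. The algorithm is not modified, and it is fed with far fewer samples than in [1].

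### 1.1. The $p$-means and the algorithm

Let $M$ be a compact connected Riemannian manifold without boundary, of dimension $m\ge1$ and with distance $d$. The $p$-means of a probability measure $\nu$ on $M$ form the set $\mathcal M$ of global minimizers of
$$U(x):=\int d^p(x,y)\,\nu(dy).$$
Put $v(x,y):=\frac p2 d^{p-2}(x,y)\exp_x^{-1}(y)$ if $x\neq y$ and $x$ is outside the cut locus of $y$, and $v(x,y):=0$ otherwise.

Let $(Y_n)$ be independent samples of $\nu$. Let $(\tau_n)$ be the points of an independent Poisson process on $\mathbb R_+$ with intensity $1/\alpha_t$. The algorithm $X$ is a Brownian motion between the times $\tau_n$, and
$$X_{\tau_n}:=\exp_{X_{\tau_n-}}\big(\alpha_{\tau_n}\beta_{\tau_n}v(X_{\tau_n-},Y_n)\big).$$
The convention on the cut locus has no effect, because $X_{\tau_n-}$ has a density and is independent of $Y_n$. The generator at time $t$ is $L_{\alpha_t,\beta_t}$, where
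$$L_{\alpha,\beta}f(x):=\frac12\Delta f(x)+\frac1\alpha\int\big[f(\exp_x(\alpha\beta v(x,y)))-f(x)\big]\,\nu(dy).$$
Throughout, $\alpha$ is positive and $\mathcal C^1$, $b>0$, and
$$\beta_t=b^{-1}\ln(1+t),\qquad \alpha'_t/\alpha_t=O(1/t).\tag{1.1}$$

Let $U(x,y)$ be the infimum, over continuous paths from $x$ to $y$, of the maximum of $U$ along the path. Two constants from the theory of simulated annealing will be needed:
$$b_*(U):=\max_{y\in M}\min_{x\in\mathcal M}\big(U(x,y)-U(y)\big),\qquad b(U):=\max_{y\in M}\big(U(x_0,y)-U(y)\big).$$
The second does not depend on the choice of $x_0\in\mathcal M$. It is the constant of Holley, Kusuoka and Stroock [10] used in [1]. The first is Hajek's constant [9], and $b_*(U)\le b(U)$.

Call $x$ *regular* if some smooth vector field $Z$ satisfies $\langle Z,\nabla U\rangle\ge1$ almost everywhere near $x$. The other points form the compact set $\operatorname{Crit}(U)$. They are the critical points in Clarke's sense, and the usual ones if $U$ is $\mathcal C^1$.

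### 1.2. The convergence results

We consider three alternative conditions, with limits taken as $t\to\infty$:

* **(A1)** $\alpha_t\beta_t^{m+1}\ln\beta_t\to0$.
* **(A2)** $\alpha_t\beta_t^2\to0$ and $m=1$.
* **(A3)** $\alpha_t\beta_t^2\to0$ and $\operatorname{Crit}(U)$ has zero one-dimensional Hausdorff measure (for instance, it is countable).

**Theorem 1.1.** *Let $\nu$ be any probability measure on $M$ and let $p\ge1$. Assume (1.1), one of (A1)–(A3), and $b>b_*(U)$. Then for every $\delta>0$, uniformly in the initial law,*
$$\mathbb P\big[U(X_t)\ge\min U+\delta\big]\le t^{-\delta/b+o(1)}.$$
*In particular, $\mathbb P[X_t\in\mathcal N]\to1$ for every neighborhood $\mathcal N$ of $\mathcal M$.*

Condition (A1) holds for $\alpha_t=(1+t)^{-c}$ with any $c>0$. So Theorem 1.1 contains both Theorem 1.1 and Conjecture 1.1 of [1]. One may also take $\alpha_t=(\ln(e+t))^{-m-2}$. The algorithm then uses about $t(\ln t)^{m+2}$ samples up to time $t$, against at least $t^2/2$ for the schemes in the main theorems of [1].

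The theorem also covers the example simulated in [1], namely $\nu=(\delta_0+\delta_\pi)/2$ on the circle with $p>1$. There $b_*(U)=0<b(U)$, so every $b>0$ works.

Above $b(U)$, the exponent is exact. Let $\mu_\beta$ be the Gibbs probability measure, with density proportional to $e^{-\beta U}$.

**Theorem 1.2.** *In addition to the hypotheses of Theorem 1.1, assume $b>b(U)$. Then for every nonempty open set $O$,*
$$\lim_{t\to\infty}\frac{\ln\mathbb P[X_t\in O]}{\ln t}=-\frac{\inf_OU-\min U}{b}.$$
*If moreover $\alpha_t\beta_t^{m+2}\ln\beta_t\to0$, then $\|\mathcal L(X_t)-\mu_{\beta_t}\|_{\rm tv}\to0$.*

### 1.3. Optimality of the schemes

Neither the constant $b_*(U)$ nor the requirement $\alpha_t\beta_t^2\to0$ can be relaxed in Theorem 1.1.

**Theorem 1.3.**

*(a) Assume (1.1), one of (A1)–(A3), and $b<b_*(U)$. There is a neighborhood $\mathcal N$ of $\mathcal M$ such that $\limsup_t\mathbb P[X_t\in\mathcal N]<1$ for every initial law.*

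*(b) Let $M$ be the circle, $p=1$ and $\theta>0$. There are a measure $\nu$ with smooth positive density and a unique median, a neighborhood $\mathcal N$ of this median, and $b_0<\infty$ with the following property. If $b>b_0$ and $\alpha_t\beta_t^2=\theta$ for large $t$, then $\mathbb P[X_t\in\mathcal N]\to0$ for every initial law.*

We do not know whether $\alpha_t\beta_t^2\to0$ suffices for every $\nu$ when $m\ge2$.

### 1.4. Discussion

The earlier results for general measures or manifolds concern different algorithms. Theorem 1.2 of [1] adds noise to the samples. The process of [3] is a continuous diffusion on a symmetric space. The closest result is [2], which treats all compact manifolds and all continuous costs, with $\alpha_t=(1+t)^{-1}$ and $b>b(U)$. There the geodesic jump is replaced by the gradient flow of a cost smoothed by the heat kernel. Gadat, Gavra and Risser [7] study a related diffusion on metric graphs, also with a linear sampling rate.

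For smooth potentials on Euclidean space, annealing with noisy gradients goes back to Gelfand and Mitter [8]; see also Pelletier [17]. Márquez [15] proved large deviation estimates for the annealing diffusion. Tang and Zhou [18] obtained polynomial error bounds for the Euler scheme of a Morse potential, with steps $o(1/t)$ at time $t$. Wang and Zhu [20] treat singular minima and an implicit scheme under a lower bound on the Hessian, which $U$ need not satisfy.

In [1, 2], the error caused by the jumps must be small compared with the spectral gap, roughly $e^{-b(U)\beta}$. We only need it to be small compared with a power of $1/\beta$. For finite Markov chains, perturbation bounds that ignore the gap are due to O'Cinneide [16] and were refined by Thiede, Van Koten and Weare [19]. Proposition 3.2 below is a continuous-space counterpart of these bounds, and interpolates between kernels as [19] does. We also use the path method of Holley and Stroock [11] and a Doeblin–Fortet inequality, as in [13].

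Section 2 introduces the change of scale on which the proof is built. Section 3 contains the estimates on kernels and invariant measures. Theorems 1.1 and 1.2 are proved in Section 4, with the additional step needed under (A3) in Section 5. Section 6 proves Theorem 1.3, and the Appendix proves two density bounds.

## 2. Principles of the proof

### 2.1. What is needed from the potential

The functions $d^p(\cdot,y)$ are Lipschitz uniformly in $y$, with gradient $-2v(\cdot,y)$ almost everywhere. By Fubini's theorem, for some $v_*<\infty$,
$$U\text{ is Lipschitz},\qquad |v|\le v_*,\qquad \int v(x,y)\,\nu(dy)=-\tfrac12\nabla U(x)\quad\text{for a.e. }x.\tag{2.1}$$
Nothing else will be used. Hence Theorems 1.1, 1.2 and 1.3(a) hold for any Lipschitz potential with a bounded, measurable, unbiased stochastic gradient.

### 2.2. A change of scale

For $\ell\ge1$, multiply distances by $\ell$ and time by $\ell^2$. Put $\hat v:=v/\ell$, whose new norm is at most $v_*$. The generator $L_{\alpha,\beta}$ becomes $\frac12\Delta+\sigma J^\theta$, with
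$$\theta=\alpha\beta\ell,\qquad\sigma=\beta/\ell,\qquad J^\theta f(x):=\frac1\theta\int\big[f(\exp_x(\theta\hat v(x,y)))-f(x)\big]\,\nu(dy).\tag{2.2}$$
Set $J^0f:=\int\langle\hat v(\cdot,y),\nabla f\rangle\,\nu(dy)$. By (2.1), this equals $-\frac12\langle\nabla(\ell U),\nabla f\rangle$ almost everywhere, in the new metric. The function $\ell U$ is $2v_*$-Lipschitz in that metric.

**From now on, $d$, $\nabla$, $\Delta$ and the unnormalized volume $\lambda$ refer to the dilated metric, unless stated otherwise.** We write $\mu:=\mu_\ell$.

### 2.3. Outline

To study $X_t$, we take $\ell=\beta_t$ and cut $M$ into $N=O(\ell^m)$ cells of unit size. The unit-time kernel is within about $\varepsilon=\theta\ln(e/\theta)$ of a kernel preserving $\mu$. We show that its invariant measure gives each cell its Gibbs mass up to a factor $e^{CN\varepsilon}$. Under (A1) or (A2), this factor is $e^{o(\ell)}$.

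We then follow the process during the last $t^\gamma$ units of time, with $\gamma<1$. This window is short enough for the invariant measures to be nearly constant, and long enough for the process to reach $\mathcal M$.

## 3. Regularity of kernels and invariant measures

Fix $\Theta\ge1$. Continuous functions $\theta(r),\sigma(r)$ on $[0,1]$ are *admissible* if $0\le\sigma\le2$ and $\theta_*/2\le\theta\le\theta_*$ for some $\theta_*\in(0,\Theta]$. Put $J_r:=\sigma(r)J^{\theta(r)}$. For $0\le s\le t\le1$, let $P_{s,t}$ be the transition kernel associated with $\frac12\Delta+J_r$. When $\sigma\equiv1$ and $\theta$ is constant, write $P^\theta:=P_{0,1}$.

Constants may depend on the original manifold, on $v_*$, on $\Theta$ and on the exponent $A$ below. They never depend on $\ell$ or on the admissible functions. Test functions are bounded and Borel.

### 3.1. Estimates over one unit of time

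Let $H_r$ be the heat semigroup and $h_r$ its kernel. For $0<r\le1$ and $k=0,1,2$, the estimates of [14, 12] give
$$|\nabla^k_xh_r(x,y)|\le Cr^{-(m+k)/2}e^{-d^2(x,y)/(Cr)},\qquad h_r(x,y)\ge C^{-1}r^{-m/2}\ \text{ if }d(x,y)\le\sqrt r.\tag{3.1}$$
Balls of radius $r$ have volume at most $Cr^m$, and at least $r^m/C$ if $r\le1$. These bounds survive the dilation with the same constants.

Fix $A\ge0$. A *weight* is a positive function $\omega$ such that $\ln\omega$ is $A$-Lipschitz. Put $|f|_\omega:=\sup|f|/\omega$. By (3.1),
$$|\nabla^kH_rf|_\omega\le Cr^{-k/2}|f|_\omega.\tag{3.2}$$

**Lemma 3.1.** *For $s<t$, the function $P_{s,t}f$ is $\mathcal C^1$ and*
$$|P_{s,t}f|_\omega+\sqrt{t-s}\,|\nabla P_{s,t}f|_\omega\le C|f|_\omega.$$
*If $(\theta',\sigma')$ is another admissible pair and $|\ln(\theta/\theta')|+|\sigma-\sigma'|\le\eta$, then $|(P_{0,1}-P'_{0,1})f|_\omega\le C\eta|f|_\omega$.*

*Proof.* The operators $J_r$ are bounded, so Duhamel's formula holds:
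$$P_{s,t}f=H_{t-s}f+\int_s^tH_{r-s}J_rP_{r,t}f\,dr.\tag{3.3}$$
It shows that $P_{s,t}f$ is $\mathcal C^1$ and that $n(a):=\sqrt a\,|\nabla P_{t-a,t}f|_\omega$ is a bounded function of $a$. Integrating along the geodesic of a jump gives
$$|J_ru(x)|\le2v_*\sup\{|\nabla u(z)|:d(x,z)\le v_*\theta_*\}.\tag{3.4}$$
Hence $|J_ru|_\omega\le C|\nabla u|_\omega$, and
$$n(a)\le C|f|_\omega+C\sqrt a\int_0^a\frac{n(r)\,dr}{\sqrt{(a-r)r}}.\tag{3.5}$$
Splitting the integral at $a/2$ shows that $\sqrt a\int_0^ae^{-\kappa(a-r)}((a-r)r)^{-1/2}dr\le C\kappa^{-1/2}$. So for a large fixed $\kappa$, the last term of (3.5) can be absorbed in $\sup_ae^{-\kappa a}n(a)$. Thus $n\le C|f|_\omega$, and (3.3) then bounds $|P_{s,t}f|_\omega$.

The derivative of $J^\theta u$ with respect to $\ln\theta$ is also bounded by $C|\nabla u|_\omega\,\omega$. Therefore $|(J_r-J'_r)u|_\omega\le C\eta|\nabla u|_\omega$. The last claim follows from
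$$P_{0,1}-P'_{0,1}=\int_0^1P_{0,r}(J_r-J'_r)P'_{r,1}\,dr.\tag{3.6}$$
∎

**Lemma 3.2.** *There is a Markov kernel $Q$ with $\mu Q=\mu$ such that, for $0<\theta\le1$,*
$$|(P^\theta-Q)f|_\omega\le C\theta\ln(e/\theta)\,|f|_\omega.$$

*Proof.* Taylor's formula along geodesics and (3.2) give
$$|(J^\theta-J^0)H_rf|_\omega\le C\min(r^{-1/2},\theta/r)\,|f|_\omega.$$
The minimum has integral $2\theta\ln(e/\theta)$ over $[0,1]$. By (3.3), (3.4) and Lemma 3.1, any admissible family $P'$ therefore satisfies
$$\int_0^1|(J^\theta-J^0)P'_{r,1}f|_\omega\,dr\le C\theta\ln(e/\theta)\,|f|_\omega.\tag{3.7}$$
With (3.6), this yields $|(P^\theta-P^{\theta'})f|_\omega\le C\theta\ln(e/\theta)|f|_\omega$ for $\theta'\le\theta$. Taking $\omega=1$, we see that $P^\theta(x,\cdot)$ converges in total variation as $\theta\to0$, uniformly in $x$. The limit $Q$ satisfies the stated bound.

Now let $u_r:=P_{r,1}f$, with $\theta$ constant and $\sigma\equiv1$. Integrate the equation (3.3) against the Lipschitz density of $\mu$. An integration by parts gives
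$$\mu(P^\theta f)-\mu(f)=\int_0^1\mu\big(\tfrac12\langle\nabla(\ell U),\nabla u_r\rangle+J^\theta u_r\big)\,dr=\int_0^1\mu\big((J^\theta-J^0)u_r\big)\,dr.$$
This tends to $0$ with $\theta$ by (3.7), so $\mu Q=\mu$. ∎

The next lemma is proved in the Appendix.

**Lemma 3.3.** *There is $c_0>0$, independent of $A$, such that $P_{0,1}(x,dy)\ge c_0\mathbf 1_{\{d(x,y)\le5\}}\lambda(dy)$. The same holds for $Q$, and moreover $Q(x,dy)\le Ce^{-Ad(x,y)}\lambda(dy)$.*

### 3.2. Cells and weighted norms

Take a maximal $1$-separated set $x_1,\dots,x_N$, so that $N\le C\ell^m$. Let $V_1,\dots,V_N$ be a Borel Voronoi partition. Then $B(x_i,1/2)\subset V_i\subset\bar B(x_i,1)$. Put $B_i:=\bar B(x_i,4)$ and $d_{ij}:=d(x_i,x_j)$. The volume bounds give $\sum_je^{-d_{ij}}\le C$. For a measure $\rho$, write $\rho_i:=\rho(V_i)$.

Write $k\sim i$ if $d_{ik}\le3$, which implies $V_k\subset B_i$. A *chain* is a sequence of distinct indices in which consecutive terms are related by $\sim$. Sampling a continuous path at points at most $1$ apart and erasing loops produces a chain whose centers are within distance $1$ of the path. In particular, $i$ and $j$ are joined by a chain with at most $d_{ij}+1$ steps, all of whose indices satisfy $d_{ik}\le d_{ij}+1$.

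Consider a Markov kernel $P$ such that
$$P(x,\cdot)\ge c_0\,\lambda(\cdot\cap B_i)\qquad\text{for all }i\text{ and all }x\in V_i.\tag{K1}$$
A power of $P$ satisfies Doeblin's condition. So $P$ has a unique invariant probability $\rho$, and $F-PF=f-\rho(f)$ has a bounded solution $F$ for every $f$. Invariance gives
$$\rho\ge c_0\sum_i\rho_i\,\lambda(\cdot\cap B_i),\qquad\text{and hence}\qquad\rho_i\le e^{A_0(1+d_{ij})}\rho_j,\tag{3.8}$$
where $A_0$ depends only on $c_0$ and the volume bounds. **We now fix $A:=A_0+2$.**

Say that a map $K$ acting on functions has *size at most $\varepsilon$* if
$$\sup_{V_i}|Kf|\le\varepsilon\sum_je^{-Ad_{ij}}\sup_{V_j}|f|\qquad\text{for all }i\text{ and }f.$$
Decomposing $f=\sum_jf\mathbf 1_{V_j}$ and using the weights $e^{-Ad(\cdot,x_j)}$ turns Lemmas 3.1 and 3.2 into bounds on sizes.

For a Lipschitz function $F$, let $|\nabla F|$ denote its pointwise Lipschitz constant. Let $\mathcal K$ be the convex set of Markov kernels satisfying (K1) and
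$$Pf\text{ is Lipschitz for all }f,\quad\text{and }f\mapsto|\nabla Pf|\text{ has size at most }C_0.\tag{K2}$$
For a suitable $C_0$, this set contains all the kernels $P_{0,1}$. By passage to the limit it also contains $Q$.

For $P\in\mathcal K$ with invariant probability $\rho$, define
$$\|f\|_\rho:=\sum_i\rho_i\sup_{V_i}|f|,\qquad D_\rho(F):=\sum_i\rho_i\operatorname{osc}_{B_i}F.$$
We have $\rho(|f|)\le\|f\|_\rho$, and (3.8) gives $\sum_i\rho_i\sup_{B_i}|f|\le C\|f\|_\rho$.

**Lemma 3.4.** *If $K$ has size at most $\varepsilon$, then $\|Kf\|_\rho\le C\varepsilon\|f\|_\rho$. If, in addition, $KF$ is unchanged when a constant is added to $F$, then $\|KF\|_\rho\le C\varepsilon D_\rho(F)$.*

*Proof.* By (3.8),
$$\sum_i\rho_ie^{-(A-1)d_{ik}}\le C\rho_k.\tag{3.9}$$
This gives the first claim. For the second, following a chain from $i$ to $j$ gives
$$\sup_{V_j}|F-F(x_i)|\le\sum_{k:\,d_{ik}\le d_{ij}+1}\operatorname{osc}_{B_k}F.$$
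Apply the size bound to $F-F(x_i)$ and sum over $j$ first. We get $\sup_{V_i}|KF|\le C\varepsilon\sum_ke^{-(A-1)d_{ik}}\operatorname{osc}_{B_k}F$, and (3.9) concludes. ∎

For Lipschitz $F$ and $0<\delta\le1$, we also have
$$\sup_{B_i}|F|\le2\delta\sup_{B_i}|\nabla F|+C\delta^{-m}\int_{B_i}|F|\,d\lambda.\tag{3.10}$$
Indeed, from $x\in B_i$ move a distance $\min(\delta,d(x,x_i))$ toward $x_i$, and average $|F|$ over the ball of radius $\delta$ around the point reached.

**Lemma 3.5.** *For $P\in\mathcal K$ and $f\ge0$, we have $\|Pf\|_\rho\le\frac14\|f\|_\rho+C\rho(f)$.*

*Proof.* Apply (3.10) to $Pf$, multiply by $\rho_i$ and sum. By (K2) and Lemma 3.4, the gradient terms contribute at most $C\delta\|f\|_\rho$. By (3.8), the integrals contribute at most $C\delta^{-m}\rho(Pf)=C\delta^{-m}\rho(f)$. Choose $\delta$ small. ∎

### 3.3. Comparison of invariant measures

A solution of the Poisson equation can be exponentially large in $\ell$. The key observation is that its oscillation, once weighted by $\rho$, is only polynomially large.

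**Proposition 3.1.** *For $P\in\mathcal K$ and any $F$, we have $D_\rho(F)\le CN\|F-PF\|_\rho$.*

*Proof.* Put $h:=F-PF$ and let $a_i$ be the $\lambda$-average of $F$ on $B_i$. The function
$$P|F-a_i|-|P(F-a_i)|=2\min\big(P(F-a_i)_+,\,P(F-a_i)_-\big)$$
is nonnegative. By (K1) and the choice of $a_i$, it is at least $c_0\int_{B_i}|F-a_i|\,d\lambda$ on $V_i$. By invariance, its $\rho$-integral equals $\rho(|F-a_i|-|PF-a_i|)\le\rho(|h|)$. Hence
$$c_0\,\rho_i\int_{B_i}|F-a_i|\,d\lambda\le\|h\|_\rho\qquad\text{for every }i.\tag{3.11}$$
Applying (3.10) to $PF-a_i=F-a_i-h$ gives
$$\operatorname{osc}_{B_i}F\le4\delta\sup_{B_i}|\nabla PF|+C\delta^{-m}\Big(\int_{B_i}|F-a_i|\,d\lambda+\sup_{B_i}|h|\Big).$$
Multiply by $\rho_i$ and sum. By (3.11) and the second part of Lemma 3.4,
$$D_\rho(F)\le C\delta D_\rho(F)+C\delta^{-m}N\|h\|_\rho.$$
A small fixed $\delta$ gives the result. ∎

**Proposition 3.2.** *There is a constant $C_1$ with the following property. Let $P,P'\in\mathcal K$ have invariant probabilities $\rho,\rho'$, and let $P'-P$ have size at most $\varepsilon$. Then*
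$$\max_i|\ln(\rho'_i/\rho_i)|\le C_1N\varepsilon.$$
*If $C_1N\varepsilon\le1$, then also $|\rho'(f)-\rho(f)|\le C_1N\varepsilon\|f\|_\rho$ for all $f$.*

*Proof.* Solve $F-PF=f-\rho(f)$. Then $\rho'(f)-\rho(f)=\rho'((P'-P)F)$. Put $\kappa:=\max_i\rho'_i/\rho_i$. By Lemma 3.4 and Proposition 3.1, for a suitable $C_1$,
$$|\rho'(f)-\rho(f)|\le\kappa\|(P'-P)F\|_\rho\le\tfrac12\kappa\,C_1N\varepsilon\|f\|_\rho.$$
If $C_1N\varepsilon\le1$, the choices $f=\mathbf 1_{V_i}$ give $\kappa-1\le\kappa/2$, so $\kappa\le2$. This proves the second claim, and shows that $\rho'_i/\rho_i\le1+C_1N\varepsilon$ in this case.

In general, cut the segment from $P$ to $P'$ in $\mathcal K$ into $n\ge C_1N\varepsilon$ equal parts. We obtain $\rho'_i/\rho_i\le(1+C_1N\varepsilon/n)^n\le e^{C_1N\varepsilon}$. Exchanging $P$ and $P'$ gives the lower bound. ∎

## 4. Proof of convergence

### 4.1. Slowly varying kernels

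Let $P\in\mathcal K$ have invariant probability $\rho$, and let $I$ be a nonempty set of indices. Let $\Gamma_\rho(I)$ be the smallest $\Gamma\ge1$ such that every $i$ is joined to $I$ by a chain along which $\rho_k\ge\rho_i/\Gamma$.

**Lemma 4.1.** *Suppose that $w$ vanishes on $\bigcup_{j\in I}V_j$, or that $I$ is a singleton and $\rho(w)=0$. Then*
$$\rho(w^2)\le CN^2\,\Gamma_\rho(I)\,\mathcal E,\qquad\text{where }\mathcal E:=\rho(w^2)-\rho((Pw)^2).$$

*Proof.* Let $e(x)$ be the variance of $w$ under $P(x,\cdot)$, so that $\mathcal E=\rho(e)$. Let $a_k$ be the $\lambda$-average of $w$ on $V_k$. In the second case, subtracting a constant from $w$ preserves $\mathcal E$ and does not decrease $\rho(w^2)$. So in both cases we may assume $a_j=0$ for $j\in I$.

By (K1), $(a_k-Pw(x))^2\le Ce(x)$ for $x\in V_i$ and $k\sim i$, including $k=i$. Consequently, for $k\sim i$,
$$\rho_i(a_k-a_i)^2\le C\rho(e\mathbf 1_{V_i}),\qquad\text{and also}\qquad\rho(w^2)\le C\mathcal E+2\sum_i\rho_ia_i^2.$$
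The Cauchy–Schwarz inequality along a chain from $i$ to $I$ gives $\rho_ia_i^2\le CN\Gamma_\rho(I)\mathcal E$. Sum over $i$. ∎

Now let $P_1,\dots,P_T\in\mathcal K$, where each $P_{n+1}-P_n$ has size at most $\eta$. Put $P_{T+1}:=P_T$. Let $\rho^n$ be the invariant probability of $P_n$, and write $\rho:=\rho^1$ and $\|\cdot\|:=\|\cdot\|_\rho$. For $0\le f\le1$, set $u_0:=f$ and $u_n:=P_nu_{n-1}$.

For Theorem 1.3(a) we also need killing. Let $I'$ be a possibly empty set of indices, and let $\chi$ be the indicator of the complement of $\bigcup_{j\in I'}V_j$. Set $\tilde u_0:=\chi f$ and $\tilde u_n:=\chi P_n\tilde u_{n-1}$.

**Proposition 4.1.** *There are constants $c_1,c_2>0$ with the following property. Put*
$$\Lambda:=\frac{c_2}{N^2\Gamma_\rho(I\cup I')},\qquad R:=(\Lambda\min_i\rho_i)^{-1/2}e^{-\Lambda T/4},$$
*and assume $N\eta T\le c_1$ and $\Lambda T\ge1$. Then:*

*(a) $\|u_n\|\le C\|f\|$ for all $n\le T$.*

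*(b) $\sup\tilde u_T\le C\|f\|/\min_{j\in I}\rho_j+CR$.*

*(c) If $I$ is a singleton and $I'=\emptyset$, then $\sup|u_T-\rho(f)|\le CN\eta T\|f\|+CR$.*

*Proof.* For small $c_1$, Proposition 3.2 gives $2^{-1/2}\le\rho^n_i/\rho_i\le2^{1/2}$. By that proposition and Lemma 3.5, there is $C_2\ge1$ such that
$$|(\rho^{n+1}-\rho^n)(g)|\le C_2N\eta\|g\|,\qquad\|P_ng\|\le\tfrac12\|g\|+C_2\rho^n(g),\tag{4.1}$$
the second inequality being for $g\ge0$. We take $c_1\le1/(12C_2^2)$.

Let $S:=\max_n\|u_n\|$. Since $\rho^n(u_n)=\rho^n(u_{n-1})$, telescoping gives
$$|\rho^{n+1}(u_n)-\rho(f)|\le C_2N\eta TS.\tag{4.2}$$
Hence $S\le S/2+C_2\|f\|+C_2^2c_1S$, which proves (a).

For (b), part (a) provides $\kappa=C\|f\|/\min_{j\in I}\rho_j$ such that $\tilde u_n\le u_n\le\kappa$ on the cells of $I$. Set $w_n:=(\tilde u_n-\kappa)_+$, which vanishes on the cells of $I\cup I'$. For (c), set instead $w_n:=u_n-\rho^{n+1}(u_n)$.

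In both cases put $z_n:=P_nw_{n-1}$. For a small $c_2\le1/2$, Lemma 4.1, Jensen's inequality and (4.1) give
$$\rho^n(z_n^2)\le(1-\Lambda)\rho^n(w_{n-1}^2),\qquad\|z_n^2\|\le\tfrac12\|w_{n-1}^2\|+C_2\rho^n(w_{n-1}^2).$$
Let $\delta:=\Lambda/(3C_2)$. Our assumptions imply $C_2N\eta\le\delta/4\le1/24$.

In case (b), $0\le w_n\le z_n$. In case (c), $w_n=z_n-\rho^{n+1}(z_n)$ and $\rho^n(z_n)=0$, so that $|\rho^{n+1}(z_n)|\le C_2N\eta\|z_n^2\|^{1/2}$. In either case,
$$\rho^{n+1}(w_n^2)\le\rho^{n+1}(z_n^2)\le\rho^n(z_n^2)+\tfrac\delta4\|z_n^2\|,\qquad\|w_n^2\|\le\tfrac54\|z_n^2\|.$$
The quantity $E_n:=\rho^{n+1}(w_n^2)+\delta\|w_n^2\|$ therefore satisfies
$$E_n\le\rho^n(z_n^2)+\tfrac{3\delta}2\|z_n^2\|\le\big(1-\tfrac\Lambda2\big)\rho^n(w_{n-1}^2)+\tfrac{3\delta}4\|w_{n-1}^2\|\le\big(1-\tfrac\Lambda2\big)E_{n-1}.$$
Since $E_0\le2$ and $\sup w_T^2\le E_T/(\delta\min_i\rho_i)$, we get $\sup|w_T|\le CR$. This proves (b). Together with (4.2), it proves (c). ∎

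### 4.2. Application to the algorithm

Assume (1.1) and one of (A1)–(A3). Fix $\gamma\in(0,1)$, and for large $t$ put
$$\ell:=\beta_t,\qquad\theta_t:=\alpha_t\beta_t^2,\qquad T:=\lfloor t^\gamma\rfloor.$$
Let $P_n$ be the transition kernel of $X$ from time $t-n\ell^{-2}$ to time $t-(n-1)\ell^{-2}$. Thus
$$u_n(x)=\mathbb E[f(X_t)\mid X_{t-n\ell^{-2}}=x].$$
By (1.1), the parameters (2.2) have logarithmic derivatives $O(1/t)$ in this window. So they are admissible on each step, and Lemma 3.1 allows us to take $\eta=C/t$. In particular, $N\eta T\to0$.

By Lemmas 3.1 and 3.2, $P_1-Q$ has size at most
$$\varepsilon_t:=C\big(\theta_t\ln(e/\theta_t)+1/t\big)\to0.$$
We claim that
$$\max_i|\ln(\rho_i/\mu_i)|=o(\ell).\tag{4.3}$$
Under (A2), $N\varepsilon_t=o(\ell)$. The same holds under (A1), because $\varepsilon_t\le C(\theta_t\ln\ell+\ell^{-m-1})$. In both cases Proposition 3.2 gives (4.3). Under (A3), the claim is Proposition 5.1 below, whose proof uses only Section 3.

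Since $\ell U$ has bounded oscillation on each cell and $N\le C\ell^m$, it follows that
$$\rho_i=\exp\big(-\ell\,[U(x_i)-\min U+o(1)]\big)\qquad\text{uniformly in }i.\tag{4.4}$$

**Proposition 4.2.** *Let $\Omega\subset M$ be open and let $G\subset\Omega$ be compact and nonempty. Assume that*
$$b_G:=\sup_{y\in\Omega}\min_{x\in G}\big(U(x,y)-U(y)\big)<b.$$
*Then for every nonempty Borel set $S$,*
$$\mathbb P\big[X_t\in S,\ X_r\in\Omega\text{ for all }r\in[s,t]\ \big|\ X_s=x\big]\le t^{-(\inf_SU-\max_GU)/b+o(1)}.$$
*This is uniform over $(s,x)\in([0,t/2]\times M)\cup([0,t]\times G)$.*

*Proof.* Choose $\gamma\in(b_G/b,1)$. Let $I$ index the cells meeting $G$, let $I'$ index the cells disjoint from $\Omega$, and let $f:=\mathbf 1_S$.

Sample nearly optimal paths from points of $\Omega$ to $G$. By (4.4), the resulting chains give $\Gamma_\rho(I\cup I')\le e^{\ell(b_G+o(1))}$. Hence $\Lambda T\ge t^{\gamma-b_G/b-o(1)}$, and $R$ decays faster than any power of $t$. Again by (4.4),
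$$\|f\|/\min_{j\in I}\rho_j\le t^{-(\inf_SU-\max_GU)/b+o(1)}.$$
If $s\le t-T\ell^{-2}$, the probability is at most $\sup\tilde u_T$ by the Markov property, and Proposition 4.1(b) applies.

Otherwise $x\in G$. The probability is then at most $Ku_n(x)$, where $n<T$ and $K$ is the kernel of a fraction of a step. Lemmas 3.1 and 3.4 and Proposition 4.1(a) give $\|Ku_n\|\le C\|f\|$. So $Ku_n(x)\le C\|f\|/\min_{j\in I}\rho_j$. ∎

*Proof of Theorem 1.1.* Apply Proposition 4.2 with $\Omega=M$, $G=\mathcal M$, $s=0$ and $S=\{U\ge\min U+\delta\}$. Here $b_G=b_*(U)$. By compactness, every neighborhood of $\mathcal M$ contains $\{U<\min U+\delta\}$ for some $\delta>0$. ∎

*Proof of Theorem 1.2.* The upper bound follows in the same way, with $S=O$.

For the lower bound, take $\gamma\in(b(U)/b,1)$, and let $I$ consist of the cell containing $x_0\in\mathcal M$. Then $\Gamma_\rho(I)\le e^{\ell(b(U)+o(1))}$, so $R$ again decays faster than any power of $t$. By Proposition 4.1(c), uniformly over $0\le f\le1$,
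$$|\mathbb E f(X_t)-\rho(f)|\le o(1)\|f\|+CR.\tag{4.5}$$
Fix $y\in O$. For large $t$, the cell $V_i$ containing $y$ lies in $O$. Taking $f=\mathbf 1_{V_i}$ and using (4.4) gives $\mathbb P[X_t\in O]\ge t^{-(U(y)-\min U)/b-o(1)}$. Optimize over $y$.

Finally, (4.5) gives $\|\mathcal L(X_t)-\rho\|_{\rm tv}\to0$. The last hypothesis of the theorem implies $N\varepsilon_t\to0$, so $\|\rho-\mu\|_{\rm tv}\to0$ by Proposition 3.2. ∎

## 5. Extension to potentials with a small critical set

It remains to prove (4.3) under (A3), where $\varepsilon_t$ may tend to zero arbitrarily slowly. We show that a limit of $\ell^{-1}\ln(\rho_i/\mu_i)$ must take each of its values on $\operatorname{Crit}(U)$. The role of the Hausdorff measure is then the same as in the uniqueness criteria of weak KAM theory [5].

**Proposition 5.1.** *Assume that $\operatorname{Crit}(U)$ has zero one-dimensional Hausdorff measure. Along a sequence $\ell\to\infty$, let $P\in\mathcal K$ have invariant probability $\rho$, and let $P-Q$ have size at most $\varepsilon\to0$. Then (4.3) holds.*

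*Proof.* Let $f:=d(\rho Q)/d\mu$ and let $f_i$ be its $\mu$-average on $V_i$. By Lemma 3.3 and (3.9), a version of $f$ is comparable on $B_i$ to both $f_i$ and $\rho_i/\mu_i$, within constant factors.

Define $w_\ell:=\ell^{-1}\ln f_i$ on $V_i$. In the original metric, $|w_\ell(x)-w_\ell(y)|\le C(d(x,y)+1/\ell)$. Moreover $\min w_\ell\le0\le\max w_\ell$, because $\mu(f)=1$. By the Arzelà–Ascoli argument, we may assume that $w_\ell$ converges uniformly to a Lipschitz function $w$, which vanishes somewhere. We must show that $w\equiv0$.

Suppose not. Then $w(M)$ is a nondegenerate interval, while $w(\operatorname{Crit}(U))$ is compact and Lebesgue-null. Choose $s\in w(M)$ and $\delta>0$ such that $S:=\{|w-s|\le\delta\}$ contains no critical point. Fix $\kappa>\operatorname{osc}(w-U)/\delta$ and put
$$\psi(a):=e^{-\kappa|\ln a-\ell s|},\qquad q_i:=f_i\psi(f_i).$$
Constants may now depend on $\kappa$.

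*Step 1: the $q_i$ vary slowly on average.* For $a>0$, let $F:=\mathbf 1_{\{f>a\}}$. Using $\mu Q=\mu$ and then $\rho P=\rho$,
$$\iint|f(x)-a|\,|F(x)-F(y)|\,\mu(dx)Q(x,dy)=\mu\big((f-a)(F-QF)\big)=\rho\big((P-Q)QF\big).$$
Apply Lemma 3.4 to $P-Q$ and to $|\nabla Q\,\cdot|$. The last expression is at most
$$C\varepsilon D_\rho(QF)\le C\varepsilon D_\rho(F)\le C\varepsilon\sum_i\mu_if_i\,\mathbf 1_{\{1/C\le a/f_i\le C\}}.$$
Integrate against $\psi(a)\,da/a$. On the left, keep the pairs $(x,y)\in V_i\times V_k$ with $k\sim i$. For these, the integral in $a$ is at least $C^{-1}\psi(f_i)f_i^{-1}(f(x)-f(y))^2$, and $Q(x,dy)\ge C^{-1}\mu(dy)/\mu_k$. Jensen's inequality gives
$$\sum_i\mu_iq_i\sum_{k\sim i}(f_k/f_i-1)^2\le C\varepsilon\sum_i\mu_iq_i.$$
For $k\sim i$, we have $|q_k/q_i-1|\le C|f_k/f_i-1|$. By the Cauchy–Schwarz inequality,
$$\sum_i\mu_i\sum_{k\sim i}|q_k-q_i|\le C\sqrt\varepsilon\sum_i\mu_iq_i.$$
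Let $(\varphi_k)$ be the partition of unity obtained by normalizing the functions $(2-d(\cdot,x_k))_+$, and put $q:=\sum_kq_k\varphi_k$. On $V_i$, the function $q$ is comparable to $q_i$ and $|\nabla q|\le C\sum_{k\sim i}|q_k-q_i|$. Therefore
$$\mu(|\nabla q|)\le C\sqrt\varepsilon\,\mu(q).\tag{5.1}$$

*Step 2: this is impossible away from critical points.* Return to the original metric, in which the right side of (5.1) gains a factor $\ell$. A partition of unity provides a smooth vector field $Z$ with $\langle Z,\nabla U\rangle\ge1$ almost everywhere on $S$. Integration by parts gives
$$\mu\big(q\langle Z,\nabla U\rangle\big)=\ell^{-1}\mu\big(q\operatorname{div}Z+\langle Z,\nabla q\rangle\big)=o(\mu(q)).$$
On the other hand, $\ell^{-1}\ln(qe^{-\ell U})$ converges uniformly to $w-U-\kappa|w-s|$. By the choice of $\kappa$, the supremum of this function outside $S$ is smaller than its maximum. So the probability measure $q\mu/\mu(q)$ gives $S$ a mass tending to $1$. As $\langle Z,\nabla U\rangle$ is bounded, we get $\mu(q\langle Z,\nabla U\rangle)\ge(1-o(1))\mu(q)$, a contradiction. ∎

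## 6. Proof of optimality

This section uses the original metric.

### 6.1. Cooling too fast

*Proof of Theorem 1.3(a).* Let $y$ attain the maximum defining $b_*(U)$, and choose $c$ with $b<c-U(y)<b_*(U)$. Let $\Omega$ be the component of $\{U<c\}$ containing $y$. Its closure is disjoint from $\mathcal M$.

The set $\Omega\cap\{U\le c-b/2\}$ is compact, so the continuous function $U(y,\cdot)$ has a maximum $c'<c$ on it. Take $0<\delta<\min(c-c',\,c-b-U(y))$ and set
$$G:=\Omega\cap\{U\le c-b-\delta\},\qquad S:=\{U\ge c-3\delta/4\}.$$
Then $G$ is a compact neighborhood of $y$. Joining each point of $\Omega\setminus G$ to $y$ gives
$$b_G\le\max(b/2,\ c'-c+b+\delta)<b.$$

Start $X$ from a point of $G$ at a large time $t_0$, and let $\tau$ be the hitting time of $\{U>c-\delta/2\}$. The jump lengths tend to zero. So $X$ stays in $\Omega$ up to and including $\tau$, and $c-\delta/2\le U(X_\tau)\le c-\delta/3$.

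For smooth $\varphi$, we have $|L_{\alpha,\beta}\varphi|\le C(1+\beta)\|\varphi\|_{\mathcal C^2}$. Apply Dynkin's formula to a bump function of small fixed radius centered at $X_\tau$. It shows that, given $\tau<\infty$, the process stays in $\Omega\cap S$ during $[\tau,\tau+\beta_\tau^{-2}]$ with probability at least $1/2$. Hence, by Proposition 4.2,
$$\tfrac12\mathbb P[\tau<\infty]\le\int_{t_0}^\infty\beta_t^2\,\mathbb P\big[X_t\in S,\ X_r\in\Omega\text{ for all }r\in[t_0,t]\big]\,dt\le\int_{t_0}^\infty t^{-1-\delta/(4b)+o(1)}\,dt.$$
For large $t_0$, it follows that $X$ stays in $\Omega$ forever with probability at least $1/2$.

For any initial law, $\mathbb P[X_{t_0}\in G]>0$, because with positive probability there is no jump before $t_0$. So $\mathcal N:=M\setminus\bar\Omega$ has the required property. ∎

### 6.2. Sampling too slowly

When $\alpha_t\beta_t^2$ stays constant, the algorithm is governed by a Freidlin–Wentzell quasipotential [6] different from $U$. We construct two wells that these functions rank in opposite orders.

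*Proof of Theorem 1.3(b).* With $z:=\theta\xi/2$, put
$$\Phi(\xi):=\xi\,\frac z{\sinh z}+\tanh(z/2).$$
This function is smooth and odd, $\Phi'(0)>0$, and $\Phi(\xi)/\xi$ is strictly decreasing on $(0,\infty)$. Its local inverse $\Psi$ therefore satisfies $\Psi(2a)>2\Psi(a)$ for small $a>0$.

*The measure.* Let $\zeta$ be a smooth even function supported in $(-1/4,1/4)$, nonincreasing on $\mathbb R_+$, with a strict maximum $\zeta(0)=1$. On $\mathbb R/2\pi\mathbb Z$, define
$$u(x):=-\delta\big[(1+\kappa)\zeta(x-1)+\zeta(2(x-2))\big]\quad\text{for }x\in[0,\pi],\qquad u(x+\pi):=-u(x),$$
where $\kappa\in[0,1]$ and $\delta>0$ is small and fixed. Let $\nu$ have density $1+\frac\pi2u''>0$ with respect to the uniform probability. The second derivative of $d(\cdot,y)$ is $2\delta_y-2\delta_{y+\pi}$, so $U''=u''$ and $U-u$ is constant. For $\kappa>0$, the unique median is $1$.

Put $W(x):=\int_0^x\Psi(u')$. Each bump is symmetric and $\Psi$ is odd, so $W$ is periodic and
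$$W(1)=-\int_0^{1/4}\Psi\big(\delta(1+\kappa)|\zeta'|\big),\qquad W(2)=-\frac12\int_0^{1/4}\Psi\big(2\delta|\zeta'|\big).$$
Thus $W(2)<W(1)$ for $\kappa=0$, and hence for a small $\kappa>0$, which we fix. Choose disjoint open intervals $\mathcal N\ni1$ and $O\ni2$ with $\sup_OW<\inf_{\mathcal N}W$.

*The invariant measure.* Let $L:=L_{\theta/\ell^2,\ell}$ and let $\bar\rho$ be its invariant probability, which is also that of $P^\theta$. Under $\nu$, the variable $v(x,\cdot)$ equals $\pm1/2$ with probabilities $(1\mp u'(x))/2$. If $F'=e^{\ell\varphi}$ with $\varphi$ smooth and periodic, expanding $\varphi$ over a jump gives, uniformly in $x$,
$$LF(x)=\ell e^{\ell\varphi(x)}\big[\mathcal H(x,\varphi'(x))+O(1/\ell)\big],$$
where
$$\mathcal H(x,\xi):=\frac\xi2+\int\frac{e^{\theta\xi v(x,y)}-1}{\theta\xi}\,\nu(dy)=\frac{\sinh z}{2z}\big(\Phi(\xi)-u'(x)\big).$$
For $\xi$ near $W'(x)$, this has the sign of $\xi-W'(x)$.

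Take a smooth periodic $\psi$ with $\psi'=-1$ outside $O$, and put $\varphi_\pm:=W\pm a\psi$ for a small $a>0$. Define $F$ by $F'=e^{\ell\varphi_+}-ke^{\ell\varphi_-}$, where $k=e^{O(a\ell)}$ is chosen to make $F$ periodic. Let
$$E:=e^{\ell\varphi_+}+ke^{\ell\varphi_-}=2e^{\ell W+O(a\ell)}.$$
For large $\ell$, we have $LF\le-c\ell E$ outside $O$ and $LF\le C\ell E$ on $O$, with $c,C>0$ independent of $\ell$. Since $\bar\rho(LF)=0$,
$$\bar\rho(\mathcal N)\le\frac Cc\,\frac{\sup_OE}{\inf_{\mathcal N}E}.$$
This tends to $0$ as $\ell\to\infty$, provided $a$ is small enough.

*The law of $X_t$.* Take $\Theta\ge2\theta$ and define $P_n$ as in Section 4.2. We still have $P_n\in\mathcal K$ and $\eta=C/t$. By (3.8), $\Gamma_\rho(\{1\})\le1/\min_i\rho_i\le e^{b_0\ell}$ for a constant $b_0$ independent of $b$.

For $b>b_0$, choose $\gamma\in(b_0/b,1)$. Proposition 4.1(c) gives $\|\mathcal L(X_t)-\rho\|_{\rm tv}\to0$. As $P_1-P^\theta$ has size $O(1/t)$, Proposition 3.2 gives $\|\rho-\bar\rho\|_{\rm tv}\to0$. Hence $\mathbb P[X_t\in\mathcal N]\to0$. ∎

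## Appendix: Bounds on transition densities

We prove Lemma 3.3, in the dilated metric. The comparison kernels below are of the type used in [4]. Unlike Gaussian kernels, they change only by a bounded factor over one jump.

For $0<r\le1$, put
$$g^0_r(x,y):=\frac{\sqrt r}{(\sqrt r+d(x,y))^{m+1}},\qquad g_r(x,y):=g^0_r(x,y)e^{-Ad(x,y)}.$$
We have $\int g^0_r(x,\cdot)\,d\lambda\le C$, and (3.1) gives $|\nabla^kh_r|\le Cr^{-k/2}g_r$.

One of $\sqrt r+d(x,z)$ and $\sqrt{r'}+d(z,y)$ is at least half of $\sqrt{r+r'}+d(x,y)$. Hence
$$g_r(x,z)g_{r'}(z,y)\le2^{m+1}g_{r+r'}(x,y)\big(g^0_r(x,z)+g^0_{r'}(z,y)\big),$$
and so
$$\int g_r(x,z)g_{r'}(z,y)\,\lambda(dz)\le Cg_{r+r'}(x,y).\tag{A.1}$$

Put $a:=\theta_*^2$ and fix $y$. For $a\le r\le t\le1$, let $u_r:=P_{t-r,t-a}[h_a(\cdot,y)]$. Thus $u_r(x)$ is the density at $y$ of $P_{t-r,t-a}H_a(x,\cdot)$. By (3.3),
$$u_r=h_r(\cdot,y)+\int_a^rH_{r-r'}J_{t-r'}u_{r'}\,dr'.\tag{A.2}$$
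Let $n(r):=\sup_x\sqrt r\,|\nabla u_r(x)|/g_r(x,y)$ for $r\ge a$, and $n(r):=0$ for $r<a$. This is a bounded function.

For $r\ge a$, jumps have length at most $v_*\sqrt r$. So (3.4) gives $|J_{t-r}u_r|\le Cn(r)r^{-1/2}g_r(\cdot,y)$. By (A.1) and (A.2), $n$ satisfies (3.5) with $|f|_\omega$ replaced by $1$. Therefore $n\le C$, and (A.2) yields
$$|u_r(x)-h_r(x,y)|\le C\sqrt r\,g_r(x,y).\tag{A.3}$$

*Lower bound.* Take $A=0$. The jump rate is at most $4/\theta_*$. Forbidding jumps during the last $\min(a,r)$ units of time gives $P_{t-r,t}\ge e^{-4\Theta}P_{t-r,t-a}H_a$ if $r\ge a$, and $P_{t-r,t}\ge e^{-4\Theta}H_r$ otherwise. By (3.1) and (A.3), there are $r_0,c>0$ such that
$$P_{t-r,t}(x,dy)\ge c\,r^{-m/2}\,\mathbf 1_{\{d(x,y)\le\sqrt r\}}\,\lambda(dy)\qquad\text{for }r\le r_0.$$
Fix an integer $k\ge\max(1/r_0,225)$. If $d(x,y)\le5$, cut a minimal geodesic from $x$ to $y$ into $k$ equal pieces, each of length at most $1/(3\sqrt k)$. Apply the last bound $k$ times with $r=1/k$, keeping the intermediate points within $1/(3\sqrt k)$ of the division points. This gives the lower bound for $P_{0,1}$, and then for its limit $Q$.

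*Upper bound.* Take $\theta<1$ constant, $\sigma\equiv1$ and $r=t=1$. By (A.3), the kernel $P_{0,1-a}H_a$ has density at most $Ce^{-Ad(x,y)}$. On any set it differs from $P^\theta$ by at most the probability of a jump during $[1-a,1]$, which is at most $\theta$. Letting $\theta\to0$ gives the bound for $Q$. ∎

## References

1. M. Arnaudon and L. Miclo. A stochastic algorithm finding $p$-means on the circle. *Bernoulli* 22 (2016), 2237–2300.
2. M. Arnaudon and L. Miclo. A stochastic algorithm finding generalized means on compact manifolds. *Stochastic Process. Appl.* 124 (2014), 3463–3479.
3. M. Arnaudon and L. Miclo. Means in complete manifolds: uniqueness and approximation. *ESAIM Probab. Stat.* 18 (2014), 185–206.
4. K. Bogdan and T. Jakubowski. Estimates of heat kernel of fractional Laplacian perturbed by gradient operators. *Comm. Math. Phys.* 271 (2007), 179–198.
5. A. Fathi, A. Figalli and L. Rifford. On the Hausdorff dimension of the Mather quotient. *Comm. Pure Appl. Math.* 62 (2009), 445–500.
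6. M. I. Freidlin and A. D. Wentzell. *Random Perturbations of Dynamical Systems.* Springer, 1984.
7. S. Gadat, I. Gavra and L. Risser. How to calculate the barycenter of a weighted graph. arXiv:1605.04148.
8. S. B. Gelfand and S. K. Mitter. Recursive stochastic algorithms for global optimization in $\mathbb R^d$. *SIAM J. Control Optim.* 29 (1991), 999–1018.
9. B. Hajek. Cooling schedules for optimal annealing. *Math. Oper. Res.* 13 (1988), 311–329.
10. R. Holley, S. Kusuoka and D. Stroock. Asymptotics of the spectral gap with applications to the theory of simulated annealing. *J. Funct. Anal.* 83 (1989), 333–347.
11. R. Holley and D. Stroock. Simulated annealing via Sobolev inequalities. *Comm. Math. Phys.* 115 (1988), 553–569.
12. E. P. Hsu. Estimates of derivatives of the heat kernel on a compact Riemannian manifold. *Proc. Amer. Math. Soc.* 127 (1999), 3739–3744.
13. G. Keller and C. Liverani. Stability of the spectrum for transfer operators. *Ann. Scuola Norm. Sup. Pisa* 28 (1999), 141–152.
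14. P. Li and S.-T. Yau. On the parabolic kernel of the Schrödinger operator. *Acta Math.* 156 (1986), 153–201.
15. D. Márquez. Convergence rates for annealing diffusion processes. *Ann. Appl. Probab.* 7 (1997), 1118–1139.
16. C. A. O'Cinneide. Entrywise perturbation theory and error analysis for Markov chains. *Numer. Math.* 65 (1993), 109–120.
17. M. Pelletier. Weak convergence rates for stochastic approximation with application to multiple targets and simulated annealing. *Ann. Appl. Probab.* 8 (1998), 10–44.
18. W. Tang and X. Y. Zhou. Simulated annealing from continuum to discretization: a convergence analysis via the Eyring–Kramers law. arXiv:2102.02339.
19. E. Thiede, B. Van Koten and J. Weare. Sharp entrywise perturbation bounds for Markov chains. arXiv:1410.1431.
20. Y. Wang and L. Zhu. Non-convex optimization in singular loss landscapes: selection of minimizers and simulated annealing. arXiv:2612.04186.
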